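\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{standing}{Standing assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lspan}{\operatorname{span}}
\newcommand{\III}{\mathrm{III}}

\begin{document}

\title[KMS states and their types]{KMS states and their types for reducible higher-rank graphs and product systems}
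\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the KMS states on the Toeplitz algebra of a finite-dimensional product system over $\N^k$, for every quasi-free dynamics and every inverse temperature. This covers all finite higher-rank graphs, twisted or not, with no hypotheses on their connectivity. The extreme states form finitely many tori. These are indexed by strongly connected components, and their dimensions are determined by linear equations in the fibres.

We also identify the factor generated by each extreme state. For untwisted graphs it has type I or type $\III_\lambda$ with $\lambda>0$. A twist can produce type $\III_0$, and the flows of weights of the type III factors which occur are precisely the ergodic linear flows on tori. Finally, the twisted algebra of a strongly connected graph is simple if and only if it has a unique KMS state. This answers a question of Afsar and Sims.
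\end{abstract}

\maketitle

\section{Introduction}

A simple Cuntz-Krieger algebra has exactly one KMS state for its gauge action \cite{EFW}. For a finite graph of rank $k$ there are two ways in which more states can appear. A strongly connected graph may be periodic, and then its extreme states at the critical inverse temperature are parametrised by the characters of a subgroup of $\Z^k$ \cite{aHLRS3}. Or the graph may be reducible, and then several components compete. The second situation was studied by an Huef, Kang and Raeburn. Their main result \cite[Theorem~6.5]{aHKR} describes the critical KMS states of the Toeplitz algebra when one hereditary, coordinatewise irreducible component dominates all the others, the dynamics is the preferred one, and the logarithms of the spectral radii are rationally independent. This work was continued in \cite{FaHR}. Christensen \cite{C1,C2} then found all the KMS states for every finite $k$-graph and every dynamics $\alpha^r$ which comes from a one-parameter subgroup of the gauge torus.

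Christensen's method uses the isotropy groups of the path groupoid, and it leaves several problems untouched. One concerns the twisted algebras of \cite{KPS}. For strongly connected graphs and the preferred dynamics, Afsar and Sims \cite{AS} parametrised the KMS states by invariant measurable fields of traces. They did not determine these fields, and they asked whether a simple algebra must have a unique KMS state. A second concerns product systems, such as those defined by unitary commutation relations \cite{PS}, which come with no path space at all. Here the general theories in \cite{ALN,K} classify the gauge-invariant KMS states. A third problem is to find the types of the extreme states. These are known for strongly connected $k$-graphs with the preferred dynamics \cite{LLNSW} and for $1$-graphs \cite{BT,Th}. To our knowledge they have not been found for reducible or twisted graphs of higher rank.

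Here we solve these problems together. We work with an arbitrary product system over $\N^k$ of finite-dimensional correspondences over a finite set of vertices, and with an arbitrary quasi-free dynamics.

Our first main result (Theorem~\ref{simplex}) describes the simplex of KMS states. Its extreme boundary is a disjoint union of tori, one for each admissible pair $\kappa=(I,C)$ of a set $I$ of colours and a component $C$. Admissibility is a condition on spectral radii. The torus is dual to the group of those $g\in\Z^I$ for which a linear equation $W\otimes1=1\otimes W$ has a nonzero solution of degree $g$. For untwisted graphs and the dynamics $\alpha^r$ this is Christensen's theorem. In the strongly connected case we deduce that uniqueness of the KMS state is equivalent to simplicity (Theorem~\ref{simple}). This answers the question in \cite{AS} and also gives the converse.

Our second main result (Theorem~\ref{types}) identifies the factor generated by each extreme state, including its flow of weights. The answer is read off from the equation $W\otimes 1=e^{itH}\otimes W$, where $H$ generates the dynamics. For untwisted graphs it depends only on the energies of the cycles in $C$ (Corollary~\ref{untwisted}). For twisted graphs it does not: there is a twisted $2$-graph with one vertex whose unique KMS state for the preferred dynamics has type $\III_0$.

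Both theorems rest on Proposition~\ref{compact}, which says that an operator implementing the dynamics on a suitable corner of the von Neumann algebra, and having a definite degree, lies in a specific finite-dimensional subspace. This is a relative of Ocneanu's compactness theorem \cite[\S5.7]{JS}; arguments of this kind were used for Cuntz algebras by Izumi \cite{I}. It takes over the role of the isotropy groups.

\subsection*{Contents} After setting up notation in \S\ref{secback}, we describe the gauge-invariant states in \S\ref{secsub}. That section adapts known arguments, and we include it so that the paper is self-contained. In \S\ref{seccorner} we cut down to a corner associated to one component, and in \S\ref{secper} we prove the compactness result. We classify the KMS states in \S\ref{secsimplex}, discuss simplicity in \S\ref{secsimple}, and compute types in \S\ref{sectypes}. In \S\ref{secgraphs} we return to higher-rank graphs and give examples.

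\section{Background}\label{secback}

\subsection{Product systems} Let $V$ be a finite set, whose elements we call vertices. A \emph{finite product system} $X$ consists of finite-dimensional Hilbert spaces $X_n=\bigoplus_{v,w\in V}vX_nw$ for $n\in\N^k$, and an associative bilinear product $X_m\times X_n\to X_{m+n}$, such that
\begin{itemize}
\item[(P1)] $V$ is an orthonormal basis of $X_0$ with $v\in vX_0v$, and left and right multiplication by $v$ are the projections of $X_n$ onto $vX_n$ and $X_nv$;
\item[(P2)] the product induces unitaries $\bigoplus_{u\in V}X_mu\otimes uX_n\to X_{m+n}$.
\end{itemize}
These are the product systems of \cite{F} whose fibres are finite-dimensional essential correspondences over $\C^V$. A \emph{Hamiltonian} is a family $H$ of self-adjoint operators on the $X_n$ which vanishes on $X_0$ and satisfies $H(\xi\eta)=(H\xi)\eta+\xi(H\eta)$. It leaves each $vX_nw$ invariant.

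A \emph{path vector} is a unit vector $\xi\in vX_nw$ which is an eigenvector of $H$. We write $r(\xi)=v$, $s(\xi)=w$, $d(\xi)=n$ and $H\xi=h(\xi)\xi$, and call $\xi$ a \emph{cycle} if $v=w$. We let $\Bb_n$ denote an orthonormal basis of $X_n$ consisting of path vectors; the choice will not matter. The products $\xi\eta$ with $\xi\in\Bb_m$, $\eta\in\Bb_n$ and $s(\xi)=r(\eta)$ form such a basis of $X_{m+n}$. Hence the matrices
\[
A^n(v,w)=\dim vX_nw,\qquad B^n(v,w)=\sum_{\xi\in v\Bb_nw}e^{-h(\xi)}
\]
satisfy $A^{m+n}=A^mA^n$ and $B^{m+n}=B^mB^n$. We put $A_i=A^{e_i}$ and $B_i=B^{e_i}$. For $S\subset V$, we write $B_{S,i}$ and $B_S^n$ for the $S\times S$ submatrices of $B_i$ and $B^n$, and similarly for $A$.

\begin{example}\label{graphex}
Let $\Lambda$ be a finite $k$-graph, possibly with sinks and sources, and let $c$ be a $\TT$-valued $2$-cocycle on $\Lambda$ as in \cite{KPS}. Then $X_n=\ell^2(\Lambda^n)$, with $\delta_\mu\delta_\nu=c(\mu,\nu)\delta_{\mu\nu}$ when $s(\mu)=r(\nu)$, is a finite product system $X(\Lambda,c)$. Each functor $F:\Lambda\to\R$ gives a Hamiltonian $H\delta_\mu=F(\mu)\delta_\mu$. The choice $F(\mu)=r\cdot d(\mu)$ with $r\in\R^k$ gives the dynamics $\alpha^r$ of \cite{aHKR,C2}, and then $B_i=e^{-r_i}A_i$. The \emph{preferred dynamics} has $r_i=\ln\rho(A_i)$.
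\end{example}

\subsection{The Toeplitz algebra} For $\xi\in X_n$, let $L_\xi$ be left multiplication by $\xi$ on the Hilbert space $\bigoplus_mX_m$, and put $q_v=L_v$. The \emph{Toeplitz algebra} $\Tt=\Tt(X)$ is the $C^*$-algebra generated by the $L_\xi$. It is isomorphic to the universal Nica-Toeplitz algebra \cite[Corollary~8.2]{F}, and for $X(\Lambda,c)$ it is the twisted Toeplitz algebra $\Tt C^*(\Lambda,c)$ of \cite{RS,SWW}.

We have $L_\xi L_\eta=L_{\xi\eta}$, and $L_\xi^*L_\eta=\delta_{\xi,\eta}q_{s(\xi)}$ for $\xi,\eta\in\Bb_n$. The operator $Q_n=\sum_{\xi\in\Bb_n}L_\xi L_\xi^*$ is the projection onto $\bigoplus_{m\geq n}X_m$, so $Q_mQ_n=Q_{m\vee n}$. For $\xi\in X_m$ and $\eta\in X_n$ this gives
\[
L_\xi^*L_\eta=L_\xi^*Q_{m\vee n}L_\eta\in\lspan L(X_{m\vee n-m})L(X_{m\vee n-n})^*.
\]
Thus the spaces $\Tt_g=\lspan\{L_\xi L_\eta^*:d(\xi)-d(\eta)=g\}$ form a $\Z^k$-grading of a dense $*$-subalgebra $\Tt_{\rm alg}$. The gauge action $\gamma$ of $\TT^k$ is multiplication by $\zeta^g$ on $\Tt_g$. Its fixed-point algebra is AF, so $\Tt$ is nuclear \cite[Theorem~4.5.2]{BO}. We write $\OO(X)$ for the quotient of $\Tt$ by the ideal generated by the projections $1-Q_{e_i}$. If $\Lambda$ has no sources, then $\OO(X(\Lambda,c))=C^*(\Lambda,c)$.

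\subsection{KMS states} A Hamiltonian defines the \emph{quasi-free dynamics} $\alpha_t=\operatorname{Ad}e^{itH}$, which satisfies $\alpha_t(L_\xi)=e^{ith(\xi)}L_\xi$ and commutes with $\gamma$. For every $\beta\in\R$, the KMS$_\beta$ states for $H$ are the KMS$_1$ states for $\beta H$ (we take KMS$_0$ states to be traces). So we lose nothing by the following convention.

\begin{standing}
$X$ is a finite product system with a Hamiltonian $H$, and the inverse temperature is $1$.
\end{standing}

A positive functional $\phi$ is then KMS if and only if
\begin{equation}\label{kms}
\phi(L_\xi a)=e^{-h(\xi)}\phi(aL_\xi)\quad\text{for all path vectors $\xi$ and all $a\in\Tt$.}
\end{equation}
We put $M_\phi=\pi_\phi(\Tt)''$, and use the following facts from \cite[\S5.3.1]{BR}.
\begin{itemize}
\item[(K1)] The normal extension of $\phi$ to $M_\phi$ is faithful, and its modular group is $\alpha_{-t}$.
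\item[(K2)] The map $f\mapsto\phi(f\,\cdot)$ is a bijection of the positive part of the centre $Z(M_\phi)$ onto the positive KMS functionals which are dominated by a multiple of $\phi$. A KMS state is extreme if and only if $M_\phi$ is a factor.
\end{itemize}

\subsection{Strongly connected components}\label{seccomp} For $I\subset\{1,\dots,k\}$ we always write $J$ for the complement of $I$, and we view $\N^I$ and $\N^J$ as subsets of $\N^k$. We write $v\leq_Iw$ if $vX_nw\neq0$ for some $n\in\N^I$. The classes of the associated equivalence relation are the \emph{$I$-components}; we do not exclude trivial ones. When $J=\emptyset$ we drop $I$ from the notation, and we set $\overline C=\{v:v\leq w\text{ for some }w\in C\}$.

The $I$-components are the irreducible blocks of the matrix
\[
B_*=(1+|I|)^{-1}\Big(1+\sum_{i\in I}B_i\Big).
\]
If $C$ is an $I$-component, then the matrices $B_{C,i}$ with $i\in I$ commute with each other and with $B_{C,*}$. So the left and right Perron-Frobenius eigenvectors of $B_{C,*}$ are strictly positive eigenvectors of each $B_{C,i}$, necessarily with eigenvalue $\rho(B_{C,i})$ (compare \cite[\S3]{aHLRS3}). In particular,
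\begin{equation}\label{rhostar}
(1+|I|)\rho(B_{C,*})=1+\sum_{i\in I}\rho(B_{C,i}).
\end{equation}

\section{Subinvariant vectors}\label{secsub}

Let $\Sigma$ be the cone of vectors $m\in\R^V$ such that $\prod_{i\in K}(1-B_i)m\geq0$ for every $K\subset\{1,\dots,k\}$, including $K=\emptyset$. For a functional $\phi$, put $m^\phi=(\phi(q_v))_{v\in V}$. The next result and its proof are essentially in \cite{ALN}, and the perturbation argument goes back to \cite{LN}.

\begin{prop}\label{gaugeinv}
Every positive KMS functional $\phi$ has $m^\phi\in\Sigma$, and $\phi\mapsto m^\phi$ is a bijection of the gauge-invariant positive KMS functionals onto $\Sigma$.
\end{prop}

\begin{proof}
By \eqref{kms}, $\phi(L_\xi L_\eta^*)=\delta_{\xi,\eta}e^{-h(\xi)}m^\phi_{s(\xi)}$ for $\xi,\eta\in\Bb_n$. So $m^\phi$ determines $\phi$ on $\Tt_0$, which gives injectivity. It also follows that $\phi(q_vQ_n)=(B^nm^\phi)_v$, and hence
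\begin{equation}\label{gap}
\Big(\prod_{i\in K}(1-B_i)m^\phi\Big)_v=\phi\Big(q_v\prod_{i\in K}(1-Q_{e_i})\Big)\geq0.
\end{equation}

Now take $m\in\Sigma$ and $0<\lambda<1$. Since $1-\lambda B_i=(1-\lambda)+\lambda(1-B_i)$, the vector $\epsilon=\prod_i(1-\lambda B_i)m$ is nonnegative. Since $B^nm\leq m$, we have $\sum_n\lambda^{|n|}B^n\epsilon=m$. Define a positive operator by $D\xi=\lambda^{|d(\xi)|}e^{-h(\xi)}\epsilon_{s(\xi)}\xi$ on path vectors. Then $\Tr(Dq_v)=m_v$ and $DL_\xi=\lambda^{|d(\xi)|}e^{-h(\xi)}L_\xi D$. Every weak* limit point of the gauge-invariant functionals $\Tr(D\,\cdot)$ as $\lambda\to1$ satisfies \eqref{kms} and has vector $m$.
\end{proof}

Suppose that $C$ is an $I$-component. We say that $\kappa=(I,C)$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $\rho(B_{C,i})=1$ for all $i\in I$;
\item[(A2)] for every other $I$-component $D$ with $D\leq_IC$, we have $\rho(B_{D,i})\leq1$ for all $i\in I$, with strict inequality for at least one $i\in I$;
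\item[(A3)] $\rho(B_{\overline C,j})<1$ for all $j\in J$.
\end{itemize}
Put $F=\{v\notin C:v\leq_IC\}$, and let $x$ be the Perron-Frobenius eigenvector of $B_{C,*}$ with $\|x\|_1=1$. By \eqref{rhostar}, $\rho(B_{F,*})<1=\rho(B_{C,*})$. Let $B_{F,C,*}$ be the $F\times C$ block of $B_*$, and define $z^C\in\R^V$ by
\begin{equation}\label{defz}
z^C|_C=x,\qquad z^C|_F=(1-B_{F,*})^{-1}B_{F,C,*}\,x,\qquad z^C=0\text{ elsewhere.}
\end{equation}
This vector has support $F\cup C$, and it spans the space of $B_*$-fixed vectors supported in $F\cup C$. By (A3) we can set
\[
b_\kappa=\Big\|\sum_{n\in\N^J}B^nz^C\Big\|_1,\qquad m^\kappa=b_\kappa^{-1}\sum_{n\in\N^J}B^nz^C.
\]

For $B_i=e^{-r_i}A_i$ the following result is due to Christensen \cite{C2}. The second step in the proof is the Frobenius-Victory theorem \cite{Sch}.

\begin{prop}\label{cone}
The elements of $\Sigma$ are the nonnegative linear combinations of the vectors $m^\kappa$ with $\kappa$ admissible, and these vectors are linearly independent. For $\kappa=(I,C)$ we have $B_iz^C=z^C$ for $i\in I$, and $\prod_{j\in J}(1-B_j)m^\kappa=b_\kappa^{-1}z^C$.
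\end{prop}

\begin{proof}
Each $B_i$ preserves $\Sigma$, and $R_im=\lim_nB_i^nm$ exists for $m\in\Sigma$. The $R_i$ are commuting idempotents on $\Sigma-\Sigma$ which preserve $\Sigma$. So are the $1-R_i$. Indeed, applying $\prod_{l\in K}(1-B_l)$ to $(1-R_i)m$ gives $\prod_{l\in K}(1-B_l)m$ if $i\in K$, and $\sum_nB_i^n\prod_{l\in K\cup\{i\}}(1-B_l)m$ otherwise. Thus $\Sigma$ is the direct sum of the cones
\[
\Sigma_I=\{m\in\Sigma:B_im=m\text{ for }i\in I,\ B_j^nm\to0\text{ for }j\in J\}.
\]
Telescoping shows that $m\mapsto\prod_{j\in J}(1-B_j)m$ is a bijection of $\Sigma_I$ onto the cone of vectors $\epsilon\geq0$ which are fixed by the $B_i$ with $i\in I$ and for which $\sum_{n\in\N^J}B^n\epsilon$ converges. This sum gives the inverse map.

Next we find the vectors $\epsilon\geq0$ which are fixed by $B_*$. Call an $I$-component $C$ \emph{distinguished} if $\rho(B_{C,*})=1>\rho(B_{D,*})$ for all other $I$-components $D\leq_IC$. Then \eqref{defz} makes sense. Since $z^C$ vanishes on all the other distinguished components, the $z^C$ are linearly independent. The support $S$ of $\epsilon$ is a union of $I$-components, and $v\leq_Iw\in S$ implies $v\in S$. For an $I$-component $D\subset S$ we have $B_{D,*}(\epsilon|_D)\leq\epsilon|_D$, with equality exactly when $D$ is maximal in $S$. By the subinvariance theorem \cite[Theorem~1.6]{Sen}, $\rho(B_{D,*})=1$ for maximal $D$, and $\rho(B_{D,*})<1$ for the others. So the maximal components are distinguished. Subtracting positive multiples of their vectors $z^C$ from $\epsilon$ leaves a fixed vector supported on the other components of $S$, and this must be $0$. Thus $\epsilon=\sum a_Cz^C$ with $a_C\geq0$.

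For $i\in I$, the vector $B_iz^C$ is $B_*$-fixed and supported in $F\cup C$, and hence equals $\rho(B_{C,i})z^C$. So $\epsilon$ is fixed by all these $B_i$ if and only if (A1) holds whenever $a_C>0$. In that case $B_{D,i}(z^C|_D)\leq z^C|_D$ gives $\rho(B_{D,i})\leq1$ for $D\subset F$, and \eqref{rhostar} gives (A2). Conversely, (A1) and (A2) imply that $C$ is distinguished.

Finally, if $m=\sum_{n\in\N^J}B^nz^C$ converges, then $m$ has support $\overline C$ and $B_j^nm\to0$ for $j\in J$, which forces (A3). Conversely, (A3) implies convergence because $\R^{\overline C}$ is invariant under every $B_j$.
\end{proof}

We write $\psi_\kappa$ for the gauge-invariant KMS state with vector $m^\kappa$.

\section{The corner associated to a component}\label{seccorner}

In this section and the next, $\kappa=(I,C)$ is admissible and $\phi$ is \emph{any} KMS state with $m^\phi=m^\kappa$. We work in $M=M_\phi$ and suppress $\pi_\phi$.

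The spaces $Y_n=CX_nC$ for $n\in\N^I$ form a product system $Y$ with vertex set $C$ and bases $\Cc_n=C\Bb_nC$. Put $P=\prod_{j\in J}(1-Q_{e_j})$. On $\bigoplus X_n$ this is the projection onto $\bigoplus_{n\in\N^I}X_n$. So $P$ commutes with $L_\xi$ if $d(\xi)\in\N^I$, and $PL_\xi=0$ otherwise. For $v\in C$ and $\xi\in Y_n$ we define
\[
p_v=Pq_v,\qquad p=\sum_{v\in C}p_v,\qquad S_\xi=L_\xi P,\qquad N=pMp,\qquad\omega=b_\kappa\phi|_N.
\]
For $g\in\Z^I$, let $g=g_+-g_-$ be the decomposition into positive and negative parts. For $n\in\N^I$ we put
\[
N_g(n)=\lspan\{S_\xi S_\eta^*:\xi\in Y_{g_++n},\ \eta\in Y_{g_-+n}\},\qquad N_g=\bigcup_nN_g(n).
\]

\begin{lem}\label{corner}
\begin{enumerate}
\item[(a)] The functional $\omega$ is a faithful normal state with $\omega(p_v)=x_v$ and $\omega(S_\xi a)=e^{-h(\xi)}\omega(aS_\xi)$ for $a\in N$. We have $\sum_{\xi\in\Cc_n}S_\xi S_\xi^*=p$ for all $n\in\N^I$, and hence $N_g(n)$ increases with $n$.
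\item[(b)] We have $p\Tt_gp=N_g$ for $g\in\Z^I$, and $p\Tt_gp=0$ for other $g$.
\item[(c)] For $n\in\N^k$ put $E_n=\sum_{\xi\in\Bb_nC}L_\xi pL_\xi^*$. For $n\in\N^J$, the projections $E_{n+l}$ increase with $l\in\N^I$. Their suprema are mutually orthogonal and have sum $1$. In particular, $p$ has central support $1$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{gap} and Proposition~\ref{cone}, $\phi(Pq_w)=b_\kappa^{-1}z^C_w$ for all $w\in V$. With \eqref{kms} and (K1) this gives the first sentence of (a). The projection $\sum_{\xi\in\Cc_n}S_\xi S_\xi^*$ is dominated by $p$, and $\omega$ takes the value $\|B_C^nx\|_1=1$ on it. So it equals $p$.

For (b), take path vectors $\xi,\eta$ with $pL_\xi L_\eta^*p\neq0$. Their degrees lie in $\N^I$, their ranges lie in $C$, and they have a common source $w$. So $C\leq_Iw$, and the product is $L_\xi Pq_wL_\eta^*$. Since $Pq_w\neq0$, we have $z^C_w>0$ and $w\leq_IC$. Thus $w\in C$, and the product is $S_\xi S_\eta^*$.

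For (c), monotonicity follows from (a). Orthogonality holds because, on the Hilbert space $\bigoplus X_m$, the range of $E_{n+l}$ lies in the summands whose $J$-coordinates are $n$. Let $\tilde x$ be $x$ extended by zero, so that $\phi(E_n)=b_\kappa^{-1}\|B^n\tilde x\|_1$. For $i\in I$ we have $\tilde x\leq B_i\tilde x\leq z^C$. Hence $B^l\tilde x$ increases with $l\in\N^I$ to a $B_*$-fixed vector between $\tilde x$ and $z^C$, and this vector must be $z^C$. So $\sum_{n\in\N^J}\sup_l\phi(E_{n+l})=1$, and (K1) completes the proof.
\end{proof}

We call a linear map $W:Y_m\to Y_{m'}$ a \emph{module map} if it carries each $Y_mw$ into $Y_{m'}w$, and a \emph{bimodule map} if it carries each $vY_mw$ into $vY_{m'}w$. For a module map we put
\[
S(W)=\sum_{\xi\in\Cc_m}S_{W\xi}S_\xi^*.
\]
Then $S(W)S_\xi=S_{W\xi}$ for $\xi\in Y_m$. So $S$ is a linear bijection of the module maps $Y_{g_-+n}\to Y_{g_++n}$ onto $N_g(n)$, and it respects products and adjoints. Moreover, $W$ is a bimodule map if and only if $S(W)$ commutes with every $p_v$.

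For a bimodule map $W$ and $n\in\N^I$, we define two maps from $Y_{m+n}$ to $Y_{m'+n}$ by
\[
(W\otimes1_n)(\xi\eta)=(W\xi)\eta,\qquad(e^{itH}_n\otimes W)(\eta\xi)=(e^{itH}\eta)(W\xi),
\]
where $\xi\in Y_m$ and $\eta\in Y_n$. Using product bases and Lemma~\ref{corner}(a), we find that
\begin{equation}\label{Stensor}
S(W\otimes1_n)=S(W),\qquad S(e^{itH}_n\otimes W)=\sum_{\eta\in\Cc_n}e^{ith(\eta)}S_\eta S(W)S_\eta^*.
\end{equation}

\section{The periods of a component}\label{secper}

Let $\Pp(\kappa)$ be the set of pairs $(g,t)\in\Z^I\times\R$ for which there is a nonzero bimodule map $W:Y_{g_-}\to Y_{g_+}$ such that
\begin{equation}\label{main}
W\otimes1_{e_i}=e^{itH}_{e_i}\otimes W\quad\text{for all $i\in I$.}
\end{equation}
For each $(g,t)$ this is a finite system of linear equations, and it does not involve $\phi$. We put
\[
\Per(\kappa)=\{g:(g,0)\in\Pp(\kappa)\},\qquad T(\kappa)=\{t:(g,t)\in\Pp(\kappa)\text{ for some }g\}.
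\]

\begin{prop}\label{compact}
Suppose that $(g,t)\in\Z^I\times\R$, and that $u$ belongs to the weak closure of $N_g$. Then
\begin{equation}\label{implement}
ua=\alpha_t(a)u\quad\text{for all $a\in N$}
\end{equation}
if and only if $u=S(W)$ for a bimodule map $W:Y_{g_-}\to Y_{g_+}$ satisfying \eqref{main}. In that case $W\otimes1_n=e^{itH}_n\otimes W$ for all $n\in\N^I$.
\end{prop}

\begin{proof}
Suppose that $u$ satisfies \eqref{implement}. We aim to prove that $u\in N_g(0)$. Distances will be measured in the norm $\|a\|_2=\omega(a^*a)^{1/2}$, and we put
\[
\delta_w=\operatorname{dist}(p_wu,N_g(0))\quad\text{for $w\in C$.}
\]

Fix $n\in\N^I$. The projections $\{S_\xi S_\xi^*:\xi\in\Cc_n\}$ have sum $p$ and lie in the centraliser of $\omega$. So for $a\in N$, the elements $S_\xi S_\xi^*aS_\eta S_\eta^*$ are mutually orthogonal in $L^2(N,\omega)$ and have sum $a$. Keeping only the diagonal terms and applying the KMS condition gives
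\begin{equation}\label{diag}
\|a\|_2^2\geq\sum_{\xi\in\Cc_n}\|S_\xi S_\xi^*aS_\xi S_\xi^*\|_2^2=\sum_{\xi\in\Cc_n}e^{-h(\xi)}\|S_\xi^*aS_\xi\|_2^2.
\end{equation}
We apply this to $a=u-a_n$ with $a_n\in N_g(n)$. For $\xi\in\Cc_n$ we have $S_\xi^*a_nS_\xi\in N_g(0)$, and \eqref{implement} gives $S_\xi^*uS_\xi=e^{ith(\xi)}p_{s(\xi)}u$. Hence $\|S_\xi^*aS_\xi\|_2\geq\delta_{s(\xi)}$. By (A1) and \S\ref{seccomp}, there is a row vector $y$ with $0<y_v\leq1$ and $yB_C^n=y$ for all $n\in\N^I$. So \eqref{diag} implies that
\[
\operatorname{dist}(u,N_g(n))^2\geq\sum_{v,w\in C}B_C^n(v,w)\delta_w^2\geq\sum_{v,w\in C}y_vB_C^n(v,w)\delta_w^2=\sum_{w\in C}y_w\delta_w^2.
\]
The right-hand side does not depend on $n$. The left-hand side has infimum $0$, because the weak and strong closures of $N_g$ coincide. Thus every $\delta_w$ is $0$. Since $N_g(0)$ is finite-dimensional and $\omega$ is faithful, it follows that $u=\sum_wp_wu\in N_g(0)$.

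We now have $u=S(W)$, and $W$ is a bimodule map because $u$ commutes with the $p_v$. For each $n\in\N^I$,
\begin{equation}\label{fixed}
u=\sum_{\xi\in\Cc_n}uS_\xi S_\xi^*=\sum_{\xi\in\Cc_n}e^{ith(\xi)}S_\xi uS_\xi^*.
\end{equation}
By \eqref{Stensor}, this says that $W\otimes1_n=e^{itH}_n\otimes W$.

Conversely, suppose that $W$ satisfies \eqref{main}. Then $u=S(W)$ commutes with the $p_v$, and equals the last sum in \eqref{fixed} for $n=e_i$. Multiplying by $S_\xi$ on the right or by $S_\xi^*$ on the left gives \eqref{implement} for $a=S_\xi$ and $a=S_\xi^*$ with $\xi\in\Cc_{e_i}$. These elements and the $p_v$ generate $N$.
\end{proof}

Let $\Gamma(\kappa)$ be the closed subgroup of $\R$ generated by $\{h(\nu):\nu\text{ is a cycle in }Y\}$, and put $\Gamma(\kappa)^\perp=\{t:e^{ith}=1\text{ for all }h\in\Gamma(\kappa)\}$.

\begin{cor}\label{group}
The set $\Pp(\kappa)$ is a subgroup of $\Z^I\times\R$. For $(g,t)\in\Pp(\kappa)$, the solutions of \eqref{main} are the scalar multiples of one unitary. We have $(0,t)\in\Pp(\kappa)$ if and only if $t\in\Gamma(\kappa)^\perp$.
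\end{cor}

\begin{proof}
A bimodule map on $Y_0$ is multiplication by a function $f$ on $C$. It solves \eqref{main} exactly when $f(r(\xi))=e^{ith(\xi)}f(s(\xi))$ for all path vectors $\xi$ in $Y$. Since $C$ is strongly connected, a nonzero solution never vanishes, and this forces $t\in\Gamma(\kappa)^\perp$. Conversely, if $t\in\Gamma(\kappa)^\perp$, we fix $v_0\in C$ and obtain a well-defined solution by setting $f(v)=e^{ith(\xi)}$ for any path vector $\xi$ in $Y$ with $s(\xi)=v_0$ and $r(\xi)=v$. For $t=0$ the solutions are constant, so the central elements of $N$ which lie in $N_0$ are scalars.

If $u,u'\in N_g$ satisfy \eqref{implement}, then $u^*u'$ and $u'u^*$ are central elements in $N_0$, and hence are scalars. This proves the second assertion. It follows that $(g,t)\in\Pp(\kappa)$ if and only if $\alpha_t|_N$ is implemented by a unitary in $N_g$. Such pairs form a group.
\end{proof}

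\section{The simplex of KMS states}\label{secsimplex}

For each admissible $\kappa$ the group $\Per(\kappa)$ is free abelian. So we can choose unitary solutions $W_g$ of \eqref{main} with $t=0$ in such a way that $g\mapsto S(W_g)$ is a homomorphism of $\Per(\kappa)$ into $M_{\psi_\kappa}$. We fix such a choice, and put
\[
w_g=\sum_{\xi\in\Cc_{g_-}}L_{W_g\xi}PL_\xi^*\in\Tt_g,\qquad\Omega=\bigsqcup_{\kappa\text{ admissible}}\Per(\kappa)^\wedge.
\]
Thus $\Omega$ is a finite disjoint union of tori, some of which may be points. For $\zeta\in\TT^k$ we write $\chi_\zeta$ for the character $g\mapsto\zeta^g$. Every character of $\Per(\kappa)$ has this form.

\begin{thm}\label{simplex}
Suppose that $X$ is a finite product system with a Hamiltonian $H$.
\begin{enumerate}
\item[(a)] For each admissible $\kappa=(I,C)$ and each $\chi\in\Per(\kappa)^\wedge$, there is exactly one KMS$_1$ state $\phi=\phi_{\kappa,\chi}$ of $(\Tt(X),\alpha)$ such that
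\[
m^\phi=m^\kappa\quad\text{and}\quad\phi(w_g)=b_\kappa^{-1}\chi(g)\quad\text{for $g\in\Per(\kappa)$.}
\]
It vanishes on $\Tt_g$ for $g\notin\Per(\kappa)$, and $\phi_{\kappa,\chi}\circ\gamma_\zeta=\phi_{\kappa,\chi\chi_\zeta}$.
\item[(b)] The map $\Phi:\mu\mapsto\int_\Omega\phi_{\kappa,\chi}\,d\mu(\kappa,\chi)$ is an affine homeomorphism of the probability measures on $\Omega$ onto the simplex of KMS$_1$ states. In particular, the $\phi_{\kappa,\chi}$ are the extreme KMS$_1$ states.
\item[(c)] The state $\phi_{\kappa,\chi}$ factors through $\OO(X)$ if and only if $I=\{1,\dots,k\}$.
\end{enumerate}
\end{thm}

\begin{proof}
If there are no admissible pairs, then $\Sigma=\{0\}$ and there are no KMS states. So we fix an admissible $\kappa$, and apply the last two sections to $\psi_\kappa$. The gauge action extends to $M=M_{\psi_\kappa}$. By Lemma~\ref{corner}(c), $f\mapsto fp$ is an equivariant isomorphism of $Z(M)$ onto $Z(N)$. By Lemma~\ref{corner}(b), the spectral subspace of $N$ of degree $g$ is the weak closure of $N_g$ if $g\in\Z^I$, and is zero otherwise. So Proposition~\ref{compact} and Corollary~\ref{group} show that the spectral subspace of $Z(M)$ of degree $g$ is zero unless $g\in\Per(\kappa)$. In that case it is spanned by the unitary $f_g$ with $f_gp=S(W_g)$. The map $g\mapsto f_g$ is a homomorphism, and $\psi_\kappa(f_g)=\delta_{g,0}$ by gauge invariance. Thus we can identify $Z(M)$ with $L^\infty(\Per(\kappa)^\wedge)$ in such a way that $f_g(\chi)=\chi(g)$ and $\psi_\kappa$ is the Haar integral.

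We define $\phi_{\kappa,\chi}$ on $\Tt_{\rm alg}$ by setting, for $a\in\Tt_g$,
\begin{equation}\label{defphi}
\phi_{\kappa,\chi}(a)=\begin{cases}\chi(g)\psi_\kappa(f_g^*a)&\text{if $g\in\Per(\kappa)$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Then for $f\in Z(M)$ and $a\in\Tt_{\rm alg}$ we have
\begin{equation}\label{disint}
\psi_\kappa(fa)=\int f(\chi)\phi_{\kappa,\chi}(a)\,d\chi.
\end{equation}
Indeed, both sides are weak* continuous in $f$, and they agree for $f=f_{g}^*$ by gauge invariance. If $f$ is a bounded probability density, then the left-hand side is a KMS state. Letting $f$ concentrate at $\chi$, we deduce that $\phi_{\kappa,\chi}$ extends to a KMS state of $\Tt$. By \eqref{defphi} it depends weak* continuously on $\chi$. Since $f_g^*w_g=p$ in $M$, it has all the properties listed in (a), apart from uniqueness, which we prove below.

Now let $\psi=\sum_\kappa\psi_\kappa$. By Propositions~\ref{gaugeinv} and~\ref{cone}, every gauge-invariant positive KMS functional is dominated by a multiple of $\psi$. So (K2) identifies the positive cone of $Z(M_\psi)^\gamma$ with $\Sigma$, and takes $1$ to $\sum_\kappa m^\kappa$. Minimal projections correspond to extreme rays, and hence $M_\psi=\bigoplus_\kappa M_{\psi_\kappa}$. Let $\mu_0$ be the sum of the Haar measures on $\Omega$. By (K2) and \eqref{disint}, $\Phi$ is a bijection of the probability measures dominated by a multiple of $\mu_0$ onto the KMS states dominated by a multiple of $\psi$.

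For a continuous probability density $F$ on $\TT^k$, put $\phi*F=\int F(\zeta)\,\phi\circ\gamma_\zeta\,d\zeta$. Define $\mu*F$ in the same way, using the translations by $\chi_\zeta$ on $\Omega$. Then
\[
\Phi(\mu*F)=\Phi(\mu)*F,\qquad\mu*F\leq\|F\|_\infty\mu_0,\qquad\phi*F\leq\|F\|_\infty\psi,
\]
the last because $\phi*1$ is a gauge-invariant KMS state whenever $\phi$ is a KMS state. Let $F$ run through an approximate identity. Every KMS state $\phi$ is the limit of the states $\phi*F$, which lie in the range of $\Phi$. This range is compact, so $\Phi$ is onto. If $\Phi(\mu)=\Phi(\mu')$, then $\mu*F=\mu'*F$ for all $F$, and hence $\mu=\mu'$. This proves (b).

If $\Phi(\mu)$ has vector $m^\kappa$, then $\mu$ is supported on $\Per(\kappa)^\wedge$, because the vectors in Proposition~\ref{cone} are linearly independent. The numbers $b_\kappa\Phi(\mu)(w_g)$ are then the Fourier coefficients of $\mu$. This gives the uniqueness in (a). Finally, $\phi_{\kappa,\chi}(1-Q_{e_i})=\|(1-B_i)m^\kappa\|_1$ vanishes if and only if $i\in I$, so (c) follows from (K1).
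\end{proof}

\begin{rmk}
The values in \eqref{defphi} can be computed from $W_g$. By Lemma~\ref{corner}(c) and \eqref{kms}, for $g\in\Per(\kappa)$ and $a\in\Tt_g$ we have
\[
\psi_\kappa(f_g^*a)=\lim_{l\in\N^I}\sum_{n\in\N^J}\sum_{\xi\in\Bb_{n+l}C}e^{-h(\xi)}\psi_\kappa(w_g^*L_\xi^*aL_\xi).
\]
Here $\psi_\kappa$ is evaluated only on $\Tt_0$, where it is given in the proof of Proposition~\ref{gaugeinv}.
\end{rmk}

\section{Strongly connected systems}\label{secsimple}

We say that $X$ is \emph{strongly connected} if $v\leq w$ for all $v,w\in V$. If in addition every $X_{e_i}$ is nonzero, then $\rho(A_i)>0$ by \S\ref{seccomp}. The preferred Hamiltonian $H|_{X_n}=\sum_in_i\ln\rho(A_i)$ then has $\rho(B_i)=1$ for all $i$. So the next result applies to the twisted algebras $C^*(\Lambda,c)$ considered in \cite{AS}. For untwisted graphs with the preferred dynamics it is in \cite{aHLRS3}. The use of a transfer operator to produce KMS states follows \cite{PWY}.

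\begin{thm}\label{simple}
Suppose that $X$ is strongly connected and that $\rho(B_i)=1$ for all $i$. Then $\kappa=(\{1,\dots,k\},V)$ is the only admissible pair, and the following are equivalent:
\begin{enumerate}
\item[(a)] $\OO(X)$ is simple;
\item[(b)] $\OO(X)$ has trivial centre;
\item[(c)] $\Per(\kappa)=\{0\}$;
\item[(d)] $\OO(X)$ has a unique KMS$_1$ state.
\end{enumerate}
\end{thm}

\begin{proof}
Every $\overline C$ is $V$, so (A3) forces $J=\emptyset$. Thus $Y=X$, $P=1$, and all KMS states factor through $\OO(X)$. The fixed-point algebra of $\gamma$ in $\OO(X)$ is the closure of the increasing union of the images of the algebras of module maps on the $X_n$. Since $S$ is injective, $\pi_{\psi_\kappa}$ is isometric on this fixed-point algebra. By (K1) and the faithfulness of averaging over $\gamma$, the state $\psi_\kappa$ is faithful on $\OO(X)$. So we can view $\OO(X)$ as the $C^*$-subalgebra of $M_{\psi_\kappa}$ generated by the $S_\xi$.

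Clearly (a) implies (b). If $0\neq g\in\Per(\kappa)$, then $S(W_g)$ is a central unitary of degree $g$, and is not a scalar. So (b) implies (c). Theorem~\ref{simplex} shows that (c) implies (d).

Suppose that (d) holds and that $\mathcal I$ is a proper closed ideal. Define positive maps on $\OO(X)$ by
\[
\mathcal L_n(a)=\sum_{\xi\in\Bb_n}e^{-h(\xi)}S_\xi^*aS_\xi\quad\text{for $n\in\N^k$.}
\]
They preserve $\mathcal I$ and satisfy $\mathcal L_m\mathcal L_n=\mathcal L_{m+n}$. If $y$ is a strictly positive row vector with $yB_i=y$ for all $i$, then they fix the invertible element $a_0=\sum_vy_vp_v$. The positive functionals which vanish on $\mathcal I$ and take the value $1$ at $a_0$ form a nonempty compact convex set. By the Markov-Kakutani theorem, one of them, say $\phi$, is fixed by every $\mathcal L_n$. Taking $n=0$ shows that the $p_v$ lie in the centraliser of $\phi$. So for $\xi\in\Bb_n$,
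\[
\phi(S_\xi a)=\phi(\mathcal L_n(S_\xi a))=e^{-h(\xi)}\phi(p_{s(\xi)}aS_\xi)=e^{-h(\xi)}\phi(aS_\xi).
\]
Thus $\phi$ is a KMS functional. By (d) it is a multiple of the faithful state $\psi_\kappa$, and hence $\mathcal I=0$.
\end{proof}

\section{The types of the extreme states}\label{sectypes}

We recall some facts about a factor $N$ with separable predual and a faithful normal state $\omega$ \cite[Chapters~XII and~XVIII]{Tak}. The crossed product $\tilde N$ by the modular group is generated by $N$ and unitaries $\lambda_t$. The dual action fixes $N$ and satisfies $\theta_\tau(\lambda_t)=e^{-i\tau t}\lambda_t$. Its restriction to $Z(\tilde N)$ is the \emph{flow of weights}, and is ergodic. The group of eigenvalues of this flow is Connes' invariant $T(N)=\{t:\sigma_t^\omega\text{ is inner}\}$. The factor is semifinite exactly when the flow is translation on $\R$. Otherwise it has type $\III_1$ if the flow is trivial, type $\III_\lambda$ if the flow has period $-\ln\lambda$, and type $\III_0$ if the flow is not periodic. The flow does not change on passing to a nonzero corner. By theorems of Connes, Krieger and Haagerup, it is a complete invariant for injective factors of type III.

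If $T$ is a finitely generated subgroup of $\R$, then the dual $\widehat T$ of the discrete group $T$ is a torus. The \emph{linear flow} on $\widehat T$ is translation by the characters $t\mapsto e^{i\tau t}$ for $\tau\in\R$, with respect to Haar measure.

\begin{thm}\label{types}
Suppose that $\kappa=(I,C)$ is admissible, that $\chi\in\Per(\kappa)^\wedge$, and that $M=M_{\phi_{\kappa,\chi}}$. Then $M$ is an injective factor with $T(M)=T(\kappa)$.
\begin{enumerate}
\item[(a)] Suppose that $\Gamma(\kappa)=\{0\}$. Then $M$ has type $\mathrm I$ if $\Per(\kappa)$ has finite index in $\Z^I$, and type $\mathrm{II}$ otherwise. It is finite if and only if
\[
\sum_{n\in\N^J}\sup_{l\in\N^I}\dim X_{n+l}C<\infty.
\]
\item[(b)] Suppose that $\Gamma(\kappa)\neq\{0\}$. Then $T(\kappa)$ is finitely generated, and the flow of weights of $M$ is the linear flow on $T(\kappa)^\wedge$. In particular, $M$ has type
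\begin{align*}
&\III_1&&\text{if $T(\kappa)=\{0\}$,}\\
&\III_\lambda&&\text{if $T(\kappa)=(2\pi/\ln\lambda)\Z$ with $0<\lambda<1$,}\\
&\III_0&&\text{if $T(\kappa)$ has rank at least $2$.}
\end{align*}
\end{enumerate}
\end{thm}

For the rest of this section we use the notation of \S\ref{seccorner} with $\phi=\phi_{\kappa,\chi}$. By Theorem~\ref{simplex} and (K2), $M$ and $N$ are factors, and they are injective because $\Tt$ is nuclear. The compact group
\[
G=\{\zeta\in\TT^k:\zeta^g=1\text{ for all }g\in\Per(\kappa)\}
\]
fixes $\phi$, and hence acts on $N$. Its dual is $\Z^k/\Per(\kappa)$.

\begin{lem}\label{spectral}
For $g\in\Z^I$, the spectral subspace of $N$ associated to $g+\Per(\kappa)$ is the weak closure of $N_g$, and the other spectral subspaces are zero. We have $T(N)=T(\kappa)$.
\end{lem}

\begin{proof}
For $g'\in\Per(\kappa)$, the unitary $S(W_{g'})\in N_{g'}$ is central by Proposition~\ref{compact}, and hence is a scalar. So $N_{g+g'}=N_g$, and the first assertion follows from Lemma~\ref{corner}(b).

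If $t\in T(\kappa)$, then $\alpha_t|_N$ is inner by Proposition~\ref{compact} and Corollary~\ref{group}. Conversely, suppose that a unitary $u\in N$ implements $\alpha_t$. Since $\alpha$ commutes with $G$, every spectral component of $u$ satisfies \eqref{implement}. Some component is nonzero, so Proposition~\ref{compact} gives $t\in T(\kappa)$.
\end{proof}

The action of $G$ extends to $\tilde N$, fixing the $\lambda_t$ and commuting with $\theta$. We write $Z=Z(\tilde N)$. The last part of the next proof is the classical argument for the Choquet-Deny theorem \cite{CD}.

\begin{lem}\label{periodic}
Suppose that $\nu$ is a cycle in $Y$, and put $h_0=h(\nu)$. Then $\theta_{h_0}$ is the identity on $Z^G$.
\end{lem}

\begin{proof}
We identify $\{\lambda_t\}''$ with $L^\infty(\R)$, so that $\lambda_t(\tau)=e^{it\tau}$ and $\theta$ acts by translation. Since $\omega$ is invariant, slicing by $\omega$ gives a faithful normal conditional expectation $\Ee:\tilde N\to L^\infty(\R)$ with $\Ee(a\lambda_t)=\omega(a)\lambda_t$ for $a\in N$. It is $G$-invariant and commutes with $\theta$. For $\xi,\eta\in\Cc_n$ we have $\lambda_tS_\eta^*=e^{ith(\eta)}S_\eta^*\lambda_t$. With the KMS condition, this gives
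\begin{equation}\label{Ekms}
\Ee(S_\xi fS_\eta^*)=\delta_{\xi,\eta}\,e^{-h(\xi)}\,\theta_{-h(\xi)}\big(\Ee(fp_{s(\xi)})\big)
\end{equation}
for $f=a\lambda_t$, and hence for all $f\in\tilde N$.

For $f\in Z^G$ and $v\in C$, put $F_v=x_v^{-1}\Ee(fp_v)$. We claim that the functions $F_v$ determine $f$. Suppose that they all vanish. Since $f$ is central, \eqref{Ekms} gives $\Ee(fa)=0$ for $a\in N_0$, and hence for $a\in N_g$ with $g\in\Per(\kappa)$. For the other $g$, the same conclusion follows from $G$-invariance. Thus $\Ee(fa\lambda_t)=0$ for all $a\in N$ and $t\in\R$. So $\Ee(ff^*)=0$ and $f=0$, as claimed.

It therefore suffices to show that each $F_v$ has period $h_0$, and we may assume that $f=f^*$. Since $fp_v=\sum_{\xi\in v\Cc_n}S_\xi fS_\xi^*$, equation \eqref{Ekms} gives, for almost all $\tau$,
\begin{equation}\label{harm}
F_v(\tau)=\sum_{\xi\in v\Cc_n}\varpi(\xi)F_{s(\xi)}(\tau+h(\xi)),\quad\text{where }\varpi(\xi)=e^{-h(\xi)}\frac{x_{s(\xi)}}{x_{r(\xi)}}.
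\end{equation}
The weights in this sum are positive and add to $1$. Put $\Delta_v(\tau)=F_v(\tau+h_0)-F_v(\tau)$. Let $K$ be the largest of the essential suprema of the $\Delta_v$, attained for $v=v_1$, say. The nonnegative functions $K-\Delta_v$ also satisfy \eqref{harm}. Every path vector $\xi$ in $Y$ belongs to some choice of basis, so
\[
K-\Delta_{r(\xi)}(\tau)\geq\varpi(\xi)\big(K-\Delta_{s(\xi)}(\tau+h(\xi))\big)\quad\text{almost everywhere.}
\]
Let $v_0=r(\nu)$, choose a path vector $\mu$ in $Y$ with $r(\mu)=v_1$ and $s(\mu)=v_0$, and fix an integer $R\geq1$. On a set of positive measure we have $K-\Delta_{v_1}(\tau)<R^{-1}\min_{0\leq j<R}\varpi(\mu\nu^j)$. For almost all $\tau$ in this set,
\[
\Delta_{v_0}(\tau+h(\mu)+jh_0)>K-R^{-1}\quad\text{for $0\leq j<R$.}
\]
Summing over $j$ gives $2\|F_{v_0}\|_\infty\geq RK-1$. Since $R$ was arbitrary, $K\leq0$. The same argument applies to $-f$, so every $\Delta_v$ vanishes.
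\end{proof}

\begin{proof}[Proof of Theorem~\ref{types}]
We have $T(M)=T(N)=T(\kappa)$ by Lemma~\ref{spectral}.

(a) Since every cycle has $h(\nu)=0$, there is a function $f:C\to\R$ such that $h(\xi)=f(r(\xi))-f(s(\xi))$ for all path vectors in $Y$. Then $\alpha$ is implemented on $N$ by the unitaries $e^{ita}$ with $a=\sum_vf(v)p_v$. So $\operatorname{tr}=\omega(e^a\,\cdot)$ is a faithful normal finite trace on $N$. Moreover,
\[
\dim vY_nw=e^{f(v)-f(w)}B_C^n(v,w)\leq e^{f(v)-f(w)}x_v/x_w
\]
is bounded in $n$. Hence every $N_g$ is finite-dimensional. Also $N_g\neq0$ for $g\in\N^I$, and $\N^I$ has finite image in $\Z^I/\Per(\kappa)$ only if this group is finite. By Lemma~\ref{spectral}, the finite factor $N$ is therefore finite-dimensional exactly when $\Per(\kappa)$ has finite index. This determines whether $M$ has type I or type II.

The trace extends to a normal semifinite trace on $M$, and
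\[
\operatorname{tr}(E_n)=\sum_{w\in C}\dim(X_nw)\operatorname{tr}(p_w).
\]
So the criterion for finiteness follows from Lemma~\ref{corner}(c).

(b) By Corollary~\ref{group}, the kernel of the projection of $\Pp(\kappa)$ to $\Z^I$ is isomorphic to $\Gamma(\kappa)^\perp$, which is cyclic or trivial. So $\Pp(\kappa)$ and $T(\kappa)$ are finitely generated.

By Lemma~\ref{periodic}, there exists $h_0>0$ such that $\theta_{h_0}$ is trivial on $Z^G$. Averaging first over $G$ and then over $\{\theta_\tau:0\leq\tau\leq h_0\}$ maps $Z$ onto $Z^\theta=\C$. This gives a faithful normal $\theta$-invariant state on $Z$.

Next we show that the eigenvectors of $\theta$ span a weakly dense subspace of $Z$. Let $Z_1$ be a nonzero spectral subspace of $Z$ for the action of $G$; it is $\theta$-invariant. Since $Z$ is abelian, $Z_1$ contains the partial isometries in the polar decompositions of its elements. Let $u$ be the sum of a maximal family of partial isometries in $Z_1$ with orthogonal supports. Then $u^*u$ is the support of $Z_1$, so it is $\theta$-invariant and equals $1$. Thus $Z_1=uZ^G$.

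For each $\tau$ we can write $\theta_\tau(u)=uf$ with $f$ a unitary in $Z^G$. Then
\[
\theta_\tau\big(u^*\theta_{h_0}(u)\big)=f^*u^*\theta_{h_0}(u)\theta_{h_0}(f)=u^*\theta_{h_0}(u).
\]
By ergodicity, $u^*\theta_{h_0}(u)$ is a scalar, say $e^{ih_0t}$. So the group $\tau\mapsto e^{-i\tau t}\theta_\tau$ has period $h_0$ on $Z_1$. Fourier expansion now shows that $Z_1$ is the weakly closed span of eigenvectors of $\theta$.

Thus the flow of weights is an ergodic flow with an invariant probability measure and pure point spectrum, and its group of eigenvalues is $T(\kappa)$. By the Halmos-von Neumann theorem it is the linear flow on $T(\kappa)^\wedge$. The list of types follows.
\end{proof}

\section{Higher-rank graphs}\label{secgraphs}

\subsection{Untwisted graphs} For a $k$-graph $\Lambda$ and an admissible pair $\kappa=(I,C)$, let $\Lambda_\kappa$ consist of the paths in $C\Lambda C$ with degree in $\N^I$. By (A1) and \S\ref{seccomp}, this is a strongly connected $|I|$-graph without sinks or sources. Its periodicity group $\Per\Lambda_\kappa$, in the sense of \cite{aHLRS3}, consists of the differences $m-n$ for which the shifts $\sigma^m$ and $\sigma^n$ agree on the infinite-path space $\Lambda_\kappa^\infty$. The next result extends \cite[Theorem~3.1]{LLNSW} to all finite $k$-graphs and all generalised gauge dynamics.

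\begin{cor}\label{untwisted}
Suppose that $\Lambda$ is a finite $k$-graph, that $F:\Lambda\to\R$ is a functor, and that $\kappa$ is admissible for the associated dynamics on $\Tt C^*(\Lambda)$. Then $\Per(\kappa)=\Per\Lambda_\kappa$. Let $\Gamma$ be the closed subgroup generated by the values of $F$ on the cycles of $\Lambda_\kappa$. Then every $\phi_{\kappa,\chi}$ has type $\mathrm I$ if $\Gamma=\{0\}$, type $\III_{e^{-h}}$ if $\Gamma=h\Z$ with $h>0$, and type $\III_1$ if $\Gamma=\R$.
\end{cor}

\begin{proof}
If $I=\emptyset$ this is immediate from Theorem~\ref{types}(a), so suppose that $I\neq\emptyset$. Take $g\in\Per(\kappa)$ and $\mu\in\Lambda_\kappa^{g_-}$, and choose $\nu$ such that the $(\nu,\mu)$ entry of $W_g$ is nonzero. For $\lambda\in s(\mu)\Lambda_\kappa^n$, the $(\nu\lambda,\mu\lambda)$ entry of $W_g\otimes1_n=1_n\otimes W_g$ is nonzero. So $\nu\lambda$ and $\mu\lambda$ have the same initial segment of degree $n$. Hence $\mu\mathsf x=\nu\mathsf x$ for every infinite path $\mathsf x$ with range $s(\mu)$, and it follows that $\sigma^{g_+}=\sigma^{g_-}$.

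Conversely, suppose that $g\in\Per\Lambda_\kappa$. By \cite[\S5]{aHLRS3} there is a range- and source-preserving bijection $\vartheta:\Lambda_\kappa^{g_-}\to\Lambda_\kappa^{g_+}$ such that $\mu\mathsf x=\vartheta(\mu)\mathsf x$ for all such $\mathsf x$. If $\mu\lambda=\lambda'\mu'$ with $d(\mu')=d(\mu)$, then $\vartheta(\mu)\lambda=\lambda'\vartheta(\mu')$. So $W\delta_\mu=\delta_{\vartheta(\mu)}$ solves \eqref{main} with $t=0$.

Now suppose that $W$ solves \eqref{main} for $(g,t)$. In the bases of paths, each nonzero entry on either side of \eqref{main} is an entry of $W$ times a scalar of modulus one. So the matrix of absolute values of the entries of $W$ solves \eqref{main} for $(g,0)$. By Corollary~\ref{group}, $(0,t)\in\Pp(\kappa)$, and hence $T(\kappa)=\Gamma^\perp$. This settles the cases with $\Gamma\neq\{0\}$.

If $\Gamma=\{0\}$, then the proof of Theorem~\ref{types}(a) shows that the numbers $|\Lambda_\kappa^n|$ are bounded. So $\Lambda_\kappa^\infty$ is finite, the shifts are permutations of finite order, and $\Per\Lambda_\kappa$ has finite index.
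\end{proof}

\subsection{A dominant hereditary component} We can now see what becomes of \cite[Theorem~6.5]{aHKR} when we allow sinks, sources, twists and quasi-free dynamics, and drop the hypotheses of coordinatewise irreducibility and rational independence. A set $D$ is \emph{hereditary} if $v\in D$ and $v\leq w$ imply $w\in D$.

\begin{cor}\label{dominant}
Suppose that $X$ is a finite product system, that $D$ is a hereditary component, and that $\rho(B_{D,i})=1>\rho(B_{C,i})$ for all $i$ and all other components $C$. Put $\kappa=(\{1,\dots,k\},D)$. Then the extreme KMS$_1$ states of $\Tt(X)$ are one state of type $\mathrm I$ for each vertex outside $D$, and the states $\phi_{\kappa,\chi}$, whose type is given by Theorem~\ref{types}. If the numbers $\ln\rho(A_{D,i})$ are rationally independent, then $\Per(\kappa)=\{0\}$.
\end{cor}

\begin{proof}
Suppose that $(I,C)$ is admissible. If $C\subset D$, then $D\subset\overline C$, and (A3) forces $(I,C)=\kappa$. If not, then (A1) forces $I=\emptyset$, and $C$ is a single vertex outside $D$. Since $D$ is hereditary, all these pairs are admissible. So Theorems~\ref{simplex} and~\ref{types} apply.

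If $g\in\Per(\kappa)$, then $A_D^{g_+}=A_D^{g_-}$ because $W_g$ is a unitary bimodule map. Applying both sides to a common Perron-Frobenius eigenvector gives $\sum_ig_i\ln\rho(A_{D,i})=0$.
\end{proof}

\subsection{Twisted graphs} For untwisted graphs, Corollary~\ref{untwisted} shows that the type does not see the factorisation property. Our examples show that it does see the twist. The underlying mechanism is Connes' construction of type $\III_0$ factors as crossed products by modular automorphisms.

\begin{example}
Let $\Lambda$ be the $2$-graph with one vertex in which $\Lambda^n$ is the set of words of length $n_1+n_2$ in two letters, and composition is concatenation. Fix $\zeta\in\TT$, put $c(\mu,\nu)=\zeta^{d(\mu)_2d(\nu)_1}$, and use the preferred dynamics $r=(\ln2,\ln2)$. There is one admissible pair $\kappa$.

Counting dimensions shows that every $(g,t)\in\Pp(\kappa)$ has $g=(a,-a)$. For $a\geq0$ we can view $W$ as an operator on $(\C^2)^{\otimes a}$. In terms of ordinary tensor products, the equations in Proposition~\ref{compact} become
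\[
\zeta^{-an_1}\,W\otimes1=2^{it(n_1+n_2)}\zeta^{an_2}\,1\otimes W.
\]
Taking $n_1+n_2=a$ shows that $W$ is a scalar. Hence $\Pp(\kappa)=\{((a,-a),t):2^{it}=\zeta^{-a}\}$.

If $\zeta$ has finite order $m$, then $C^*(\Lambda,c)$ has a circle of extreme KMS$_1$ states, all of type $\III_{2^{-m}}$. If $\zeta$ has infinite order, then $C^*(\Lambda,c)$ is simple and has a unique KMS$_1$ state. This state has type $\III_0$, and its flow of weights is an irrational flow on the $2$-torus.
\end{example}

\begin{example}
Take any real numbers $t_2,\dots,t_k$, and put $\varrho(n)=\sum_{j\geq2}t_jn_j$. Let $\Lambda$ be the cartesian product of the $1$-graph with one vertex and two loops, and $k-1$ copies of the $1$-graph with one vertex and one loop. Let $F$ take the values $\ln3$ and $\ln(3/2)$ on the two edges of the first colour, and vanish on the other edges. Put $c(\mu,\nu)=e^{i\varrho(d(\mu))F(\nu)}$. Then every $B_i$ is $1$, there is one admissible pair $\kappa$, and $\Gamma(\kappa)=\R$.

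Counting dimensions forces $g_1=0$ in \eqref{main}, so $W$ is a scalar. The equation then says that $e^{i\varrho(g)F(\nu)}=e^{itF(\nu)}$ for all edges $\nu$, which is equivalent to $t=\varrho(g)$. Thus $T(\kappa)=\Z t_2+\dots+\Z t_k$.
\end{example}

Every finitely generated subgroup of $\R$ arises in the last example. Together with Theorem~\ref{types}, this identifies the range of our construction.

\begin{cor}
A type $\III$ factor with separable predual is generated by an extreme KMS state for a quasi-free dynamics on the Toeplitz algebra of some finite product system if and only if it is injective and its flow of weights is the linear flow on $\widehat T$ for a finitely generated subgroup $T$ of $\R$. All these factors already arise from twisted higher-rank graphs with one vertex.
\end{cor}

\begin{thebibliography}{99}

\bibitem{ALN} Z. Afsar, N.S. Larsen and S. Neshveyev, \emph{KMS states on Nica-Toeplitz $C^*$-algebras}, Comm. Math. Phys. \textbf{378} (2020), 1875--1929.

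\bibitem{AS} Z. Afsar and A. Sims, \emph{KMS states on the $C^*$-algebras of Fell bundles over groupoids}, arXiv:1708.00629.

\bibitem{BR} O. Bratteli and D.W. Robinson, Operator Algebras and Quantum Statistical Mechanics II, second edition, Springer, Berlin, 1997.

\bibitem{BO} N.P. Brown and N. Ozawa, $C^*$-Algebras and Finite-Dimensional Approximations, Amer. Math. Soc., Providence, 2008.

\bibitem{BT} C. Bruce and T. Takeishi, \emph{$C^*$-dynamical invariants and Toeplitz algebras of graphs}, arXiv:2103.02816.

\bibitem{CD} G. Choquet and J. Deny, \emph{Sur l'\'equation de convolution $\mu=\mu*\sigma$}, C. R. Acad. Sci. Paris \textbf{250} (1960), 799--801.

\bibitem{C1} J. Christensen, \emph{Symmetries of the KMS simplex}, Comm. Math. Phys. \textbf{364} (2018), 357--383.

\bibitem{C2} J. Christensen, \emph{KMS states on the Toeplitz algebras of higher-rank graphs}, arXiv:1805.09010.

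\bibitem{EFW} M. Enomoto, M. Fujii and Y. Watatani, \emph{KMS states for gauge action on $\OO_A$}, Math. Japon. \textbf{29} (1984), 607--619.

\bibitem{FaHR} J. Fletcher, A. an Huef and I. Raeburn, \emph{A program for finding all KMS states on the Toeplitz algebra of a higher-rank graph}, arXiv:1801.03189.

\bibitem{F} N.J. Fowler, \emph{Discrete product systems of Hilbert bimodules}, Pacific J. Math. \textbf{204} (2002), 335--375.

\bibitem{aHKR} A. an Huef, S. Kang and I. Raeburn, \emph{KMS states on the operator algebras of reducible higher-rank graphs}, arXiv:1610.06648.

\bibitem{aHLRS3} A. an Huef, M. Laca, I. Raeburn and A. Sims, \emph{KMS states on the $C^*$-algebra of a higher-rank graph and periodicity in the path space}, J. Funct. Anal. \textbf{268} (2015), 1840--1875.

\bibitem{I} M. Izumi, \emph{Subalgebras of infinite $C^*$-algebras with finite Watatani indices I. Cuntz algebras}, Comm. Math. Phys. \textbf{155} (1993), 157--182.

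\bibitem{JS} V. Jones and V.S. Sunder, Introduction to Subfactors, Cambridge Univ. Press, Cambridge, 1997.

\bibitem{K} E.T.A. Kakariadis, \emph{Equilibrium states and entropy theory for Nica-Pimsner algebras}, arXiv:1806.02443.

\bibitem{KPS} A. Kumjian, D. Pask and A. Sims, \emph{On twisted higher-rank graph $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{367} (2015), 5177--5216.

\bibitem{LLNSW} M. Laca, N.S. Larsen, S. Neshveyev, A. Sims and S.B.G. Webster, \emph{Von Neumann algebras of strongly connected higher-rank graphs}, Math. Ann. \textbf{363} (2015), 657--678.

\bibitem{LN} M. Laca and S. Neshveyev, \emph{KMS states of quasi-free dynamics on Pimsner algebras}, J. Funct. Anal. \textbf{211} (2004), 457--482.

\bibitem{PWY} C. Pinzari, Y. Watatani and K. Yonetani, \emph{KMS states, entropy and the variational principle in full $C^*$-dynamical systems}, Comm. Math. Phys. \textbf{213} (2000), 331--379.

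\bibitem{PS} S.C. Power and B. Solel, \emph{Operator algebras associated with unitary commutation relations}, J. Funct. Anal. \textbf{260} (2011), 1583--1614.

\bibitem{RS} I. Raeburn and A. Sims, \emph{Product systems of graphs and the Toeplitz algebras of higher-rank graphs}, J. Operator Theory \textbf{53} (2005), 399--429.

\bibitem{Sch} H. Schneider, \emph{The influence of the marked reduced graph of a nonnegative matrix on the Jordan form and on related properties: a survey}, Linear Algebra Appl. \textbf{84} (1986), 161--189.

\bibitem{Sen} E. Seneta, Non-Negative Matrices and Markov Chains, second edition, Springer, New York, 1981.

\bibitem{SWW} A. Sims, B. Whitehead and M.F. Whittaker, \emph{Twisted $C^*$-algebras associated to finitely aligned higher-rank graphs}, Documenta Math. \textbf{19} (2014), 831--866.

\bibitem{Tak} M. Takesaki, Theory of Operator Algebras II and III, Springer, Berlin, 2003.

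\bibitem{Th} K. Thomsen, \emph{The factor type of conservative KMS weights on graph $C^*$-algebras}, arXiv:1805.05637.

\end{thebibliography}
\end{document}
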